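# The Cost of Agreeing in a Few Messages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much two Bayesian agents with a common prior must communicate before their probabilities for an event are within $\varepsilon$ of each other. Aaronson (2005) showed that $O(1/\varepsilon^2)$ bits suffice for any fixed chance of failure, and left open whether more than order $\log(1/\varepsilon)$ bits are ever needed. We answer this question for conversations with a bounded number of messages. For every $r$, we construct an information structure in which $r$ messages require about $\varepsilon^{-1/(4(r+1)^2)}$ bits, even to succeed with a small constant probability. In the same structure, $r+1$ messages of $O(\log(1/\varepsilon))$ bits each produce agreement. Since two messages of polynomial length always suffice, the worst-case cost is polynomial in $1/\varepsilon$ for every fixed $r\ge 2$. The question remains open when the number of messages is unrestricted.

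## 1 Introduction

Rational agents who share a prior cannot agree to disagree (Aumann (1976)). If they keep announcing their beliefs, those beliefs eventually coincide (Geanakoplos and Polemarchakis (1982)). These results say little about how much talking is required, which matters if we want to use them as a benchmark for actual disagreement.

Aaronson (2005) made the question quantitative. He showed that two agents can agree to within $\varepsilon$, with probability at least $1-\delta$, by exchanging $O(1/(\delta\varepsilon^2))$ bits, however much they know. He asked whether this bound is tight, and reported:

> *"we are unable to show any lower bound better than $\log 1/\varepsilon$ that applies to all protocols."*

The two bounds are exponentially far apart. The lower one is essentially the cost of stating a probability to the required precision. The upper one comes from a long exchange in which each announcement can unsettle the listener's belief.

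Lower bounds are hard to prove because the agents need not learn anything in particular. They only need to end up with the same belief. They may withhold information, randomize, or report in advance how they would react to hypothetical news. When $\delta$ is a constant, they may also sacrifice some realizations in order to align their beliefs in the others. A lower bound must defeat all of these devices at once.

We prove such a bound for conversations in which the agents take a limited number of turns but may say a great deal in each, as in an exchange of written reports. Within this class we place no restriction on what messages mean.

*Overview of model and results*

Two agents observe private signals and exchange $r$ messages. They agree if their final probabilities for an event differ by at most $\varepsilon$.

In Section 3 we construct an information structure with a hierarchy of private information. Each level is a list of conjectures about the other agent's lower levels, and with a small probability one of these conjectures is correct. Every precise announcement eliminates some conjectures and raises the weight of others, which gives the listener a new reason to disagree.

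Our main result is that every $r$-message protocol with at most $T$ bits reaches agreement with probability at most $3\sqrt{r/T}$ when $\varepsilon\le T^{-4(r+1)^2}$. One additional message removes the difficulty, and the agents then need only $O(r\log(1/\varepsilon))$ bits. Thus *at every fixed length of conversation, a single extra turn can reduce the required communication exponentially*.

Section 4 shows that two messages of polynomial length suffice in every information structure. For each fixed $r\ge2$ and $\delta\in(0,1)$, the worst-case cost therefore lies between two positive powers of $1/\varepsilon$. Section 5 discusses variations and the limits of the argument. We do not settle Aaronson's question for an unrestricted number of messages. What we show there is that protocols with polylogarithmic communication would need a number of messages that grows as $\varepsilon$ falls.

## 2 A Model

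There are two agents, Alice and Bob. An *information structure* is a distribution $\mu$ over triples $(x,y,\omega)$. Alice observes $x$ and Bob observes $y$, both drawn from finite sets. The variable $\omega\in\{0,1\}$ indicates whether the event of interest occurs.

An *$r$-message protocol* specifies $r$ alternating messages, with Alice sending the odd-numbered ones. Each message is drawn from a distribution that depends on the sender's signal and the earlier messages. Messages may be empty. A *transcript* $\tau$ is a sequence of $r$ messages, and $\tau_j$ denotes its first $j$ messages.

The protocol has *length $T$* if it has at most $2^T$ possible transcripts. This includes every protocol that transmits at most $T$ bits in total under a prefix-free encoding. The protocol may be tailored to $\mu$, and the agents follow it honestly.

The probability of a complete or partial transcript $\sigma$, given the signals, has the form

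$$a_\sigma(x)\,b_\sigma(y), \tag{1}$$

where each factor is the product of one agent's message probabilities. The agents' final beliefs are

$$A=\Pr\nolimits_\mu(\omega=1\mid x,\tau),\qquad B=\Pr\nolimits_\mu(\omega=1\mid y,\tau).$$

An agent's private randomization carries no further information about $\omega$, given that agent's signal and the transcript.

**Definition 1 (Agreement).** *A protocol achieves $(\varepsilon,\delta)$-agreement if $\Pr_\mu(|A-B|>\varepsilon)\le\delta$. Let $C_r(\varepsilon,\delta)$ be the least integer $T$ such that every information structure has an $r$-message protocol of length $T$ that achieves $(\varepsilon,\delta)$-agreement.*

*Comment on the formulation*

Aaronson considers the expectation of a function $f(x,y)\in[0,1]$. Setting $f(x,y)=\Pr_\mu(\omega=1\mid x,y)$ shows that the two formulations are equivalent. We do not require the agents to know that they agree, nor do we require their beliefs to be accurate.

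## 3 Analysis

We first describe the information structure and explain informally why it delays agreement. We then state the results. Proofs are in the Appendix.

### 3.1 An Example: "Lists of Conjectures"

Fix integers $r\ge1$ and $T\ge\max\{2000,r\}$, and put

$$\kappa=T^{-4(r+1)},\qquad K=T^3 .$$

Private information consists of *levels* $z_0,\dots,z_r$. Alice owns the even levels and Bob owns the odd ones. Each agent's signal is the collection of levels that the agent owns. Let

$$u_j=(z_j,z_{j-2},z_{j-4},\dots)$$

be what the owner of level $j$ knows up to that level, and let $U_j$ be the set of its possible values.

Level $0$ is a number $z_0\in\{0,\kappa,2\kappa,\dots,1-\kappa\}$. For $j\ge1$, level $j$ is a list

$$z_j=(v_i,s_i)_{i\in I},\qquad v_i\in U_{j-1},\quad s_i\in\{-1,1\}.$$

We interpret $v_i$ as a conjecture about the other agent's lower levels, and $s_i$ as the outcome associated with that conjecture.

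The index set $I$ consists of $K$ blocks, numbered $k=0,\dots,K-1$. Block $k$ has $2^k$ entries, each with weight $w_i=2^{-k}/K$. The weights sum to one.

Nature first draws an unobserved *regime*. Regime $j\ge1$ has probability $\theta_j=\kappa^j$, and regime $0$ has the remaining probability $\theta_0\ge1-2\kappa$.

- In regime $0$, all levels are independent and uniformly distributed, and $\omega=1$ with probability $z_0$.
- In regime $j\ge1$, all levels outside $u_{j-1}$ are independent and uniform. Nature then picks an entry $i$ of $z_j$ with probability $w_i$, and sets $u_{j-1}=v_i$ and $\omega=(1+s_i)/2$.

Denote this information structure by $\mu_{r,T}$.

*The agents' beliefs*

Let $\mathbb P$ be the *reference law* under which the levels are independent and uniform and the agents then follow the protocol. Write $\mathbb E$ for the corresponding expectation. For every event $E$ determined by $(x,y,\tau)$,

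$$|\Pr\nolimits_\mu(E)-\mathbb P(E)|\le2\kappa. \tag{2}$$

By (1), the two signals remain independent under $\mathbb P$ conditional on any partial transcript $\sigma$. Define the posterior density

$$g^j_\sigma(u)=|U_j|\,\mathbb P(u_j=u\mid\sigma).$$

Relative to the uniform distribution, the density of $(x,y)$ in regime $j\ge1$, and its joint density with $\omega=1$, are

$$d_j=|U_{j-1}|\sum_i w_i\mathbf 1[v_i=u_{j-1}],\qquad n_j=|U_{j-1}|\sum_i w_i\mathbf 1[v_i=u_{j-1}]\,\frac{1+s_i}{2}.$$

For regime $0$ they are $d_0=1$ and $n_0=z_0$.

For either agent, let $D_j$ and $N_j$ be the $\mathbb P$-expectations of $d_j$ and $n_j$ given that agent's signal and $\tau$. By Bayes' rule, the agent's belief under $\mu_{r,T}$ is

$$\frac{\sum_{j=0}^r\theta_jN_j}{\sum_{j=0}^r\theta_jD_j}. \tag{3}$$

We have $0\le N_j\le D_j$ and $\mathbb E D_j=1$. Given $\tau$, the terms $N_j$ and $D_j$ depend only on the agent's levels up to $j$. For the owner of level $j\ge1$,

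$$D_j=\sum_iw_i\,g^{j-1}_\tau(v_i),\qquad N_j=\sum_iw_i\,g^{j-1}_\tau(v_i)\,\frac{1+s_i}{2}. \tag{4}$$

*Why announcements create disagreement*

Suppose Alice's messages confine $u_{j-1}$ to a fraction $2^{-k}$ of its values. Most of Bob's conjectures in blocks well below $k$ are eliminated. Many survive in blocks well above $k$, where their signs largely cancel. Near block $k$, a few survive, and each has an effective weight of order $1/K$.

Bob's belief therefore contains a random term of order $\kappa^j/K$, whichever set Alice announces. Announcements of disjoint sets leave different conjectures alive, so they produce nearly independent terms. A message of length $T$ can report Bob's reactions to only about $T$ of these announcements in advance. He must report the relevant term afterwards, and that report creates the same problem for Alice one level higher.

### 3.2 The Value of One More Message

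The description above concerns precise announcements. Our main result shows that no other use of the messages does better.

**Proposition 1.** *Let $\varepsilon\le T^{-4(r+1)^2}$. In the information structure $\mu_{r,T}$, every $r$-message protocol of length $T$ satisfies*

$$\Pr\nolimits_\mu(|A-B|\le\varepsilon)\le3\sqrt{r/T}.$$

The proof works backwards from the end of the conversation. Agreement requires the owner of level $j$ to lie in a narrow band, whose orientation is given by the final posterior over the other agent's lower levels. We show that a distribution reachable with $T$ bits can put appreciable mass on many such bands only if the corresponding posteriors lie near a low-dimensional space.

Therefore, if little remains to be revealed about $u_j$ after message $j$, then little remains to be revealed about $u_{j-1}$ after message $j-1$. Nothing remains to be revealed after message $r$. Hence the entire conversation reveals little about $z_0$, which is incompatible with agreement.

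The next result shows that the obstacle is the number of turns.

**Proposition 2.** *Let $0<\varepsilon\le T^{-4(r+1)^2}$. In the information structure $\mu_{r,T}$, there is a deterministic $(r+1)$-message protocol that achieves $(\varepsilon,3\kappa)$-agreement, and in which each message has $O(\log(1/\varepsilon))$ bits. The implied constant is absolute.*

In this protocol the agents go through the levels in increasing order. Alice announces $z_0$, and the owner of each subsequent level announces the two sums in (4).

## 4 The Worst-Case Cost

Aaronson's protocol uses a number of messages that grows with $1/\varepsilon$, so it does not bound $C_r$. However, his martingale argument can be adapted to two messages.

**Proposition 3.** *For all $\varepsilon,\delta\in(0,1)$,*

$$C_2(\varepsilon,\delta)=O\!\left(\frac{\log(2/\varepsilon)}{\delta\,\varepsilon^{3}}\right).$$

Alice reports how she would react to every belief that Bob might announce. Since this report changes Bob's belief, she appends a revised report, and so on. She stops when a further revision would barely move him. Bob then announces his belief.

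Combining Propositions 1 and 3 gives the following characterization.

**Proposition 4.** *Fix $\delta\in(0,1)$.*

*(i) For every fixed $r\ge2$ and all sufficiently small $\varepsilon$,*

$$\varepsilon^{-1/(4(r+1)^2)}\ \le\ C_r(\varepsilon,\delta)\ \le\ O\!\left(\varepsilon^{-3}\log(1/\varepsilon)\right).$$

*(ii) Fix $a\ge1$. If $C_{r(\varepsilon)}(\varepsilon,\delta)\le(\log(1/\varepsilon))^a$ for all small $\varepsilon$, then*

$$r(\varepsilon)=\Omega\!\left(\sqrt{\frac{\log(1/\varepsilon)}{\log\log(1/\varepsilon)}}\right).$$

The lower bound holds even when $\delta$ is close to one. Agents who have a fixed number of turns need polynomially many bits to obtain even a one percent chance of agreeing.

## 5 Variations

### 5.1 Other Rules of Conversation

Proposition 1 continues to hold when the agents observe a public random device that is independent of $(x,y,\omega)$. Conditional on its realization, they follow a protocol of the kind we have analyzed, and their beliefs are the ones induced by that protocol. Averaging preserves the bound.

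The convention that Alice speaks first costs at most one message. A protocol in which Bob speaks first can be preceded by an empty message from Alice. Hence $\mu_{r+1,T}$ is hard for $r$-message protocols with either order of speakers.

### 5.2 Limits of the Argument

The structure $\mu_{r,T}$ is within total variation distance $2\kappa$ of one in which a single announcement produces exact agreement. The entire cost comes from rare correlations between the signals. These signals are long, with $2^{O(rT^3)}$ bits. This is permitted in Aaronson's formulation, where bounds must hold regardless of how much the agents know.

We have not determined the optimal exponent for a given $r$. Moreover, by Proposition 2, our information structures are easy for sufficiently many messages. They leave open whether a polynomial lower bound holds, at constant $\delta$, when the number of messages is unrestricted.

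## 6 Discussion of Related Literature

The closest work is Aaronson (2005), from which we take the problem and the definition of $(\varepsilon,\delta)$-agreement. In addition to the bounds cited above, he showed that the particular protocol of repeatedly announcing expectations can need almost $1/\varepsilon^2$ bits, and that other protocols can outperform it. Proposition 1 applies to all protocols with a given number of messages. Proposition 3 adapts his use of squared belief increments.

Nayebi (2025) studies agreement among many agents on many tasks, with lower bounds that are logarithmic in $1/\varepsilon$. Collina et al. (2024) obtain Aaronson-type upper bounds under calibration conditions that are weaker than Bayesian rationality. Frongillo et al. (2021) and Kong and Schoenebeck (2023) ask when agreement implies that information has been aggregated. Bedaywi et al. (2026) study communication aimed at good joint decisions. We are not aware of a published polynomial lower bound for arbitrary protocols with a fixed number of alternating messages.

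Garbe and Hladký (2024) prove a tower-type lower bound for partitions of a graph in which degrees between parts are nearly constant. This is closely related to agreement through simultaneous messages. Their construction follows Gowers (1997) in using a hierarchy of layers, each of which forces a further refinement. Our levels play a similar role.

Exponential gaps between $r$ and $r+1$ messages are familiar when agents must compute a prescribed function. See Nisan and Wigderson (1993) on pointer chasing, and Miltersen et al. (1998) on round elimination. Our induction also removes one message at a time. Those results do not apply directly here, because an agreement protocol need not compute any prescribed function.

Three standard ideas enter our proof. The weights $w_i$ make the signed sums in (4) resemble Cauchy variables, whose linear combinations measure $\ell_1$ norms, as in Indyk (2006). We bound the probability of a band through characteristic functions, following Esseen (1966). Finally, we use Auerbach's lemma on bases of finite-dimensional normed spaces.

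## Appendix: Proofs

For a function $g$ on a finite set, $\|g\|$ denotes the average of $|g|$. A *density* is a nonnegative function with $\|g\|=1$. All densities are relative to the uniform distribution. We use the following result (Lindenstrauss and Tzafriri (1977), Proposition 1.c.3).

**Auerbach's lemma.** *Every normed space of finite dimension $d$ has a basis $e_1,\dots,e_d$ of unit vectors such that $|\alpha_k|\le\|\sum_l\alpha_le_l\|$ for every $k$ and all scalars $\alpha_1,\dots,\alpha_d$.*

### A preliminary claim

Put $\eta=6T\kappa$ and fix $j\in\{1,\dots,r\}$. A *band* for a density $g$ on $U_{j-1}$ is a set

$$W=\Big\{u_j\in U_j:\ \Big|\sum_iw_is_i\,g(v_i)-h(u_j)\Big|\le\eta\Big\},$$

where $h$ is any function that does not depend on the signs $(s_i)$ of $z_j$.

**Claim 1.** *Let $L$ be an integer with $1\le L\le T^{4r-3}$, and let $Q$ be a distribution on $U_j$ with density at most $T2^T$. Let $\mathcal F$ be a finite family of densities on $U_{j-1}$. Suppose that each $g\in\mathcal F$ is bounded by $T2^T$ and has a band of $Q$-probability at least $1/L$. Then there is a function $H\ge0$ on $U_{j-1}$ such that*

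$$\|H\|\le4LT\qquad\text{and}\qquad\big\|g\,\mathbf 1[g>2H]\big\|\le2/T\quad\text{for every }g\in\mathcal F .$$

Call a sequence of functions *separated* if each is at distance more than $1/T$, in the norm $\|\cdot\|$, from the linear span of its predecessors. Every subsequence of a separated sequence is separated.

**Step 1:** *Let $g_1,\dots,g_T\in\mathcal F$ be separated, with bands $W_1,\dots,W_T$. Then the uniform probability of $\bigcap_lW_l$ is at most $e\,(240\kappa T^6)^T$.*

The function

$$t\ \longmapsto\ \eta\int_{-1/\eta}^{1/\eta}(1-\eta|\xi|)\,e^{\mathrm i\xi t}\,d\xi=\left(\frac{\sin(t/2\eta)}{t/2\eta}\right)^2$$

is nonnegative, and it is at least $1/2$ when $|t|\le\eta$. We use twice this function to bound the indicator of each band.

For $\xi\in\mathbb R^T$, write $g_\xi=\sum_l\xi_lg_l$. Under the uniform distribution on $U_j$, the signs, the conjectures and the lower levels are independent. We average first over the signs, on which the centers of the bands do not depend, and take absolute values. We then average over the conjectures. The probability in question is at most

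$$(2\eta)^T\int_{[-1/\eta,\,1/\eta]^T}\ \prod_{k=0}^{K-1}\Big(\mathrm E_v\big|\cos\big(2^{-k}g_\xi(v)/K\big)\big|\Big)^{2^k}\,d\xi, \tag{5}$$

where $v$ is uniform on $U_{j-1}$. Since $t\le e^{t-1}$, the integrand is at most

$$\exp\Big(-\mathrm E_v\sum_{k=0}^{K-1}2^k\big(1-\big|\cos\big(2^{-k}g_\xi(v)/K\big)\big|\big)\Big). \tag{6}$$

On the domain of integration,

$$|g_\xi(v)|\le\frac{T^22^T}{\eta}\le2^TT^{4r+5}\le2^K,$$

because $r\le T$ and $K=T^3$.

Put $b=|g_\xi(v)|/K$, so that $b\le2^{K-1}$. If $b\ge1/2$, there is $k\in\{0,\dots,K-1\}$ with $2^{-k}b\in[1/2,1]$. The corresponding summand in (6) is at least $b(1-\cos\frac12)\ge b/10$. If $b<1/2$, the sum is nonnegative. In both cases the sum is at least $b/10-1$. Hence (6) is at most

$$e\cdot\exp\big(-\|g_\xi\|/(10K)\big).$$

The functions $g_l$ are linearly independent, so $\xi\mapsto\|g_\xi\|$ is a norm on $\mathbb R^T$. Let $\mathcal B$ be its unit ball. Suppose that $\xi,\xi'\in\mathcal B$ agree in all coordinates above $l$. By separation,

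$$|\xi_l-\xi'_l|/T\le\|g_\xi-g_{\xi'}\|\le2 .$$

Thus, given the later coordinates, the $l$-th coordinate ranges over an interval of length at most $2T$. By Fubini's theorem, $\operatorname{vol}(\mathcal B)\le(2T)^T$. Therefore

$$\int_{\mathbb R^T}e^{-\|g_\xi\|/(10K)}\,d\xi=T!\,(10K)^T\operatorname{vol}(\mathcal B)\le(20T^5)^T .$$

It follows that (5) is at most $e\,(40\eta T^5)^T=e\,(240\kappa T^6)^T$. $\square$

**Step 2:** *The family $\mathcal F$ contains no separated sequence of length $M=2LT$.*

Suppose that it does. Choose a band of $Q$-probability at least $1/L$ for each member of the sequence, and let $S(u)$ be the number of these bands that contain $u$. Then $\mathrm E_QS\ge2T$.

The function $\phi(s)=\prod_{l=0}^{T-1}\max\{s-l,0\}$ is convex and nondecreasing. By Jensen's inequality,

$$\mathrm E_Q\,\phi(S)\ge\phi(2T)\ge T^T .$$

Now $\phi(S(u))$ counts the ordered $T$-tuples of distinct indices whose bands all contain $u$, and there are at most $M^T$ such tuples of indices. Hence some $T$ of the bands have an intersection of $Q$-probability at least $(T/M)^T=(2L)^{-T}$.

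The density of $Q$ is at most $T2^T\le4^T$, so this intersection has uniform probability at least $(8L)^{-T}$. Step 1 then gives

$$1\le e\,(1920L\kappa T^6)^T\le e\,(1920/T)^T,$$

where we used $L\le T^{4r-3}$ and $\kappa=T^{-4r-4}$. This is false for $T\ge2000$. $\square$

**Step 3:** *Construction of $H$.*

Take a separated sequence in $\mathcal F$ that cannot be extended, and let $V$ be its span. By Step 2, $\dim V<M$. Every $g\in\mathcal F$ is within $1/T$ of some $\tilde g\in V$, and $\|\tilde g\|\le2$.

Let $(e_k)$ be a basis of $V$ given by Auerbach's lemma, and set $H=2\sum_k|e_k|$. Then $\|H\|\le2M=4LT$, and $|\tilde g|\le H$ pointwise. Wherever $g>2H$, we have $g\le2(g-\tilde g)$. Consequently,

$$\|g\,\mathbf 1[g>2H]\|\le2\|g-\tilde g\|\le2/T. \qquad\blacksquare$$

### Proposition 1

Fix a protocol, and note that $\varepsilon\le\kappa^{r+1}$. We regard the beliefs $A$ and $B$, given by (3), as functions of the signals and the transcript, and we evaluate events under $\mathbb P$. Let

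$$\gamma=\mathbb P(|A-B|\le\varepsilon).$$

**Step 1:** *Agreement can be centered at a number that depends only on the transcript.*

Let $\gamma_\tau=\mathbb P(|A-B|\le\varepsilon\mid\tau)$. Given $\tau$, the signals are independent. Draw a second, conditionally independent copy $x'$ of Alice's signal. By Jensen's inequality, the probability that both $A(x,\tau)$ and $A(x',\tau)$ are within $\varepsilon$ of $B(y,\tau)$ is at least $\gamma_\tau^2$.

Fixing a suitable $x'$ yields $c_\tau\in[0,1]$ such that both $A$ and $B$ are within $2\varepsilon$ of $c_\tau$, with conditional probability at least $\gamma_\tau^2$.

Let $G$ be the event that all of the following hold:

- $|A-c_\tau|\le2\varepsilon$ and $|B-c_\tau|\le2\varepsilon$;
- $D_j\le T$ for both agents and every $j\in\{1,\dots,r\}$;
- $\mathbb P(\tau)\ge2^{-T}/T$.

The first condition has probability at least $\gamma^2$. The second fails with probability at most $2r/T$, by Markov's inequality. The third fails with probability at most $1/T$, because there are at most $2^T$ transcripts. Thus

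$$\mathbb P(G)\ge\gamma^2-\frac{2r+1}{T}. \tag{7}$$

If $\tau$ satisfies the third condition and $\sigma$ is any prefix of $\tau$, then

$$g^j_\sigma\le1/\mathbb P(\sigma)\le T2^T\qquad\text{for every }j. \tag{8}$$

$\square$

**Step 2:** *On $G$, each $u_j$ lies in a narrow set determined by $\tau$.*

Using the terms $N_i,D_i$ of the owner of level $j$, define

$$F_j=\sum_{i=0}^j\theta_i(N_i-c_\tau D_i).$$

This is a function of $\tau$ and $u_j$.

On $G$, the denominator of (3) is at most $1+2\kappa T\le2$. Hence the corresponding sum over all $i\le r$ is at most $4\varepsilon$ in absolute value. Since $|N_i-c_\tau D_i|\le D_i\le T$, the terms with $i>j$ contribute at most $2T\kappa^{j+1}$. Therefore, on $G$,

$$u_j\in W^j_\tau:=\{u\in U_j:\ |F_j(\tau,u)|\le3T\kappa^{j+1}\}.$$

For $j\ge1$, formula (4) shows that

$$F_j=\frac{\kappa^j}{2}\sum_iw_is_i\,g^{j-1}_\tau(v_i)+(\text{terms that do not depend on the signs of }z_j).$$

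Thus $W^j_\tau$ is a band for $g^{j-1}_\tau$.

For $j=0$, we have $F_0=\theta_0(z_0-c_\tau)$ with $\theta_0\ge1/2$. Thus $W^0_\tau$ lies in an interval of length $12T\kappa$, and its uniform probability is at most $13T\kappa$. $\square$

**Step 3:** *Backward induction.*

Define

$$R_j=\frac{g^j_\tau(u_j)}{g^j_{\tau_j}(u_j)},\qquad P_j=T^{4(r-j)}.$$

The ratio $R_j$ measures how much is revealed about $u_j$ after message $j$. We prove that

$$\mathbb P(G,\ R_j>P_j)\le\frac{4(r-j)}{T}\qquad\text{for }j=r,r-1,\dots,0. \tag{9}$$

For $j=r$ this holds because $R_r=P_r=1$. Suppose that it holds for some $j\ge1$.

Message $j$ is sent by the owner of level $j-1$. By (1), it does not change the $\mathbb P$-posterior of the other agent's signal. Hence

$$g^j_{\tau_j}=g^j_{\tau_{j-1}}. \tag{10}$$

For a partial transcript $\sigma$ with $j-1$ messages, let $Q_\sigma$ be the distribution with density $g^j_\sigma$. Put $L=TP_j$, and note that $L\le T^{4r-3}$. Call a transcript $\tau$ *covered* if

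$$\mathbb P(\tau)\ge2^{-T}/T\qquad\text{and}\qquad Q_{\tau_{j-1}}(W^j_\tau)\ge1/L .$$

*Transcripts that are not covered.* Suppose that $\tau$ satisfies the first of these inequalities but not the second. By (10),

$$\mathbb P(u_j\in W^j_\tau,\ R_j\le P_j\mid\tau)\le P_j\,Q_{\tau_{j-1}}(W^j_\tau)\le1/T .$$

Together with Step 2 and the induction hypothesis, this gives

$$\mathbb P(G,\ \tau\text{ is not covered})\le\frac{4(r-j)+1}{T}. \tag{11}$$

*Covered transcripts.* Fix a partial transcript $\sigma$ with $j-1$ messages that has a covered extension. By (8) and Step 2, Claim 1 applies to $Q_\sigma$ and the family

$$\{g^{j-1}_\tau:\ \tau\text{ is covered and extends }\sigma\}.$$

Let $H_\sigma$ be the resulting function. For every covered extension $\tau$ of $\sigma$,

$$\mathbb P\big(g^{j-1}_\tau(u_{j-1})>2H_\sigma(u_{j-1})\ \big|\ \tau\big)\le2/T. \tag{12}$$

Conditional on $\sigma$, the variable $u_{j-1}$ has density $g^{j-1}_\sigma$. The conditional expectation of $H_\sigma(u_{j-1})/g^{j-1}_\sigma(u_{j-1})$ is therefore at most $\|H_\sigma\|\le4LT$. By Markov's inequality,

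$$\mathbb P\big(H_\sigma(u_{j-1})>4LT^2\,g^{j-1}_\sigma(u_{j-1})\ \big|\ \sigma\big)\le1/T. \tag{13}$$

Outside the events in (12) and (13),

$$R_{j-1}\le8LT^2=8T^3P_j\le P_{j-1}.$$

Averaging over $\sigma$ yields

$$\mathbb P(\tau\text{ is covered},\ R_{j-1}>P_{j-1})\le3/T .$$

Adding (11) proves (9) for $j-1$. $\square$

**Step 4:** *Conclusion.*

The partial transcript $\tau_0$ is empty, so $R_0=g^0_\tau(z_0)$. By Step 2,

$$\mathbb P(G,\ R_0\le P_0)\le13T\kappa P_0=13T^{-3}\le1/T .$$

Combining this with (9) gives $\mathbb P(G)\le(4r+1)/T$. By (7),

$$\gamma^2\le\frac{6r+2}{T}\le\frac{8r}{T}.$$

Finally, (2) implies

$$\Pr\nolimits_\mu(|A-B|\le\varepsilon)\le\sqrt{8r/T}+2\kappa\le3\sqrt{r/T}. \qquad\blacksquare$$

### Proposition 2

Alice first announces $z_0$. For $j=1,\dots,r$, message $j+1$ is sent by the owner of level $j$, who computes

$$S_j=\sum_iw_i\,g^{j-1}_{\tau_j}(v_i),\qquad S'_j=\sum_iw_i\,g^{j-1}_{\tau_j}(v_i)\,\frac{1+s_i}{2}.$$

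If $S_j>1/\varepsilon$, the message is "overflow." Otherwise it is the pair $(\lfloor S_j/\varepsilon\rfloor,\lfloor S'_j/\varepsilon\rfloor)$. Since $0\le S'_j\le S_j$ and $1/\kappa\le1/\varepsilon$, every message has $O(\log(1/\varepsilon))$ bits.

Given the earlier messages, each message depends on a single new level. This has two consequences.

First, $z_j$ is independent of $\tau_j$ under $\mathbb P$, so $\mathbb ES_j=1$. By Markov's inequality and (2), an overflow occurs with $\mu$-probability at most $r\varepsilon+2\kappa\le3\kappa$.

Second, conditional on a complete transcript $\tau$, the levels are independent under $\mathbb P$, and each $z_j$ is uniform on some set $Z_j(\tau)$. In particular, $u_{j-1}$ is uniform on a set $V\subseteq U_{j-1}$, and its distribution does not change after message $j$.

Fix a transcript without overflow and a level $j\ge1$. By (4), the owner's terms are $D_j=S_j$ and $N_j=S'_j$.

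The other agent's term $D_j$ is the average of $d_j(z_j,u_{j-1})$ over $z_j\in Z_j(\tau)$. Membership in $Z_j(\tau)$ depends only on the signs and on the indicators $\mathbf 1[v_i\in V]$. It is therefore invariant under applying a permutation of $V$ to all the conjectures. It follows that this average is the same for every $u_{j-1}\in V$.

Averaging also over $u_{j-1}\in V$, we find that the other agent's $D_j$ equals the average of $S_j$ over $Z_j(\tau)$. Since $S_j$ varies by at most $\varepsilon$ on that set, the two agents' values of $D_j$ differ by at most $\varepsilon$. The same argument applies to $N_j$.

The two agents have identical terms at level $0$. Hence their numerators in (3) differ by at most $2\kappa\varepsilon$, and so do their denominators. Both denominators are at least $\theta_0\ge1/2$, and both ratios lie in $[0,1]$. Therefore $|A-B|\le8\kappa\varepsilon\le\varepsilon$. $\blacksquare$

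### Proposition 3

In this proof, all expectations are taken under an arbitrary information structure $\mu$. For $t\in[0,1]$, let $[t]$ denote $t$ rounded down to a multiple of $\varepsilon/4$.

We define functions $m_0,m_1,\dots$ of Alice's signal. Let $m_0$ be constant. Given $m_t$, put

$$B_t=\mathrm E(\omega\mid m_t,y).$$

Obtain $m_{t+1}$ by appending to $m_t$ the numbers

$$\big[\mathrm E(\omega\mid x,\ [B_t]=k)\big]$$

for all grid values $k$. The entry is $0$ when the conditioning event is null. Each step adds $O(\varepsilon^{-1}\log(2/\varepsilon))$ bits.

The sequence $(B_t)$ is a martingale with values in $[0,1]$, so

$$\sum_t\mathrm E(B_{t+1}-B_t)^2\le1/4 .$$

Hence there is $t<\lceil1/(\delta\varepsilon^2)\rceil$ for which $\Delta=B_{t+1}-B_t$ satisfies $\mathrm E\Delta^2\le\delta\varepsilon^2/4$.

Fix this $t$. In the protocol, Alice sends $m_t$ and Bob replies with $[B_t]$. The length is as claimed, and the final beliefs are

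$$B=B_t,\qquad A=\mathrm E(\omega\mid x,[B_t]).$$

Let $\mathcal G$ be the $\sigma$-field generated by $(m_{t+1},[B_t])$. Both $[A]$ and $[B]$ are $\mathcal G$-measurable. Each of $A$ and $B$ is therefore within $\varepsilon/4$ of its expectation given $\mathcal G$.

Moreover, $\mathcal G$ is coarser than both $(x,[B_t])$ and $(m_{t+1},y)$, so

$$\mathrm E(A\mid\mathcal G)=\mathrm E(\omega\mid\mathcal G)=\mathrm E(B_{t+1}\mid\mathcal G).$$

It follows that $|A-B|\le\varepsilon/2+|\mathrm E(\Delta\mid\mathcal G)|$. By Jensen's and Markov's inequalities, the last term exceeds $\varepsilon/2$ with probability at most $4\mathrm E\Delta^2/\varepsilon^2\le\delta$. $\blacksquare$

### Proposition 4

Appending empty messages shows that $C_r$ is nonincreasing in $r$. The upper bound in (i) thus follows from Proposition 3.

For the lower bound, let $T=\lfloor\varepsilon^{-1/(4(r+1)^2)}\rfloor$. When $\varepsilon$ is small, $T\ge2000$ and $T>9r/(1-\delta)^2$. By Proposition 1, no $r$-message protocol of length $T$ achieves $(\varepsilon,\delta)$-agreement in $\mu_{r,T}$. Hence $C_r(\varepsilon,\delta)\ge T+1$.

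For (ii), let $T=\lceil(\log(1/\varepsilon))^a\rceil$, and let $r^*$ be the largest integer with

$$4(r^*+1)^2\log T\le\log(1/\varepsilon).$$

As $\varepsilon\to0$, this integer is of order $\sqrt{\log(1/\varepsilon)/\log\log(1/\varepsilon)}$, and $r^*/T\to0$. Proposition 1 gives $C_{r^*}(\varepsilon,\delta)>T$ for small $\varepsilon$. By monotonicity, $r(\varepsilon)>r^*$. $\blacksquare$

## References

Aaronson, S. (2005), "The Complexity of Agreement," *Proceedings of the 37th ACM Symposium on Theory of Computing*, 634–643. arXiv:cs/0406061.

Aumann, R. (1976), "Agreeing to Disagree," *Annals of Statistics* 4, 1236–1239.

Bedaywi, M., S. Emmons, N. Haghtalab and S. Russell (2026), "Computationally Efficient Collaborative Communication via Regularity-Based Coarsening," arXiv:2608.05327.

Collina, N., S. Goel, V. Gupta and A. Roth (2024), "Tractable Agreement Protocols," arXiv:2411.19791.

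Esseen, C.-G. (1966), "On the Kolmogorov–Rogozin Inequality for the Concentration Function," *Zeitschrift für Wahrscheinlichkeitstheorie und Verwandte Gebiete* 5, 210–216.

Frongillo, R., E. Neyman and B. Waggoner (2021), "Agreement Implies Accuracy for Substitutable Signals," arXiv:2111.03278.

Garbe, F. and J. Hladký (2024), "A Tower Lower Bound for the Degree Relaxation of the Regularity Lemma," arXiv:2410.05023.

Geanakoplos, J. and H. Polemarchakis (1982), "We Can't Disagree Forever," *Journal of Economic Theory* 28, 192–200.

Gowers, W. T. (1997), "Lower Bounds of Tower Type for Szemerédi's Uniformity Lemma," *Geometric and Functional Analysis* 7, 322–337.

Indyk, P. (2006), "Stable Distributions, Pseudorandom Generators, Embeddings, and Data Stream Computation," *Journal of the ACM* 53, 307–323.

Kong, Y. and G. Schoenebeck (2023), "False Consensus, Information Theory, and Prediction Markets," *Innovations in Theoretical Computer Science*.

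Lindenstrauss, J. and L. Tzafriri (1977), *Classical Banach Spaces I*, Springer.

Miltersen, P. B., N. Nisan, S. Safra and A. Wigderson (1998), "On Data Structures and Asymmetric Communication Complexity," *Journal of Computer and System Sciences* 57, 37–49.

Nayebi, A. (2025), "Intrinsic Barriers and Practical Pathways for Human-AI Alignment: An Agreement-Based Complexity Analysis," arXiv:2502.05934.

Nisan, N. and A. Wigderson (1993), "Rounds in Communication Complexity Revisited," *SIAM Journal on Computing* 22, 211–219.
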